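\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\M}{\mathfrak M}
\newcommand{\T}{\mathcal T}
\newcommand{\Pm}{\mathcal P}
\newcommand{\ma}{\mathsf a}
\newcommand{\mb}{\mathsf b}
\newcommand{\sect}[1]{\medskip\begin{center}{\bf #1}\end{center}\smallskip}
\newcommand{\st}[1]{\par\smallskip{\bf #1}}

\begin{document}

\begin{center}
{\large\bf LOCAL FINITENESS OF COALGEBRAS\\ AND SHESTAKOV'S CONJECTURE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\it
We find a necessary and sufficient condition on the identities of a variety of algebras for all its coalgebras to be locally finite-dimensional. Shestakov conjectured that this happens exactly when the variety admits a locally nilpotent radical. We prove the conjecture for varieties in which the square of an ideal is an ideal, and show that in general both of its implications are false. For finitely based varieties in characteristic zero, local finiteness of coalgebras is undecidable, and in fact $\Pi^1_1$-complete.
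\end{quote}

The Fundamental Theorem on Coalgebras says that a finitely generated associative coalgebra is finite-dimensional [1]. Anquela, Cort\'es, and Montaner [2] introduced coalgebras of an arbitrary variety and proved the same for alternative and Jordan coalgebras. Zhelyabin's Kantor--Koecher--Tits construction for Jordan coalgebras [3] rests on this theorem, since its comultiplication is assembled from finite-dimensional pieces. The theorem also holds for right alternative Malcev-admissible coalgebras and binary $(-1,1)$-coalgebras [4]. It fails for Lie coalgebras [5] and for right alternative and Novikov coalgebras [6, 7]. Thus one wants to know for which varieties it is true. The following answer was proposed by I.~P.~Shestakov (see [4, 6]).

\st{Conjecture.} All coalgebras of a variety are locally finite-dimensional if and only if the variety admits a locally nilpotent radical.

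\smallskip
In this article we characterize the varieties in question (Theorem 1) and settle the conjecture. It is true if squares of ideals are ideals. Its ``if'' part is true if $s$th powers of ideals are ideals for some $s\ge2$, and also if the variety is generated by a finite-dimensional algebra (Theorem 2). The ``only if'' part fails already for $s=3$ (Theorem 3). The ``if'' part fails for a variety of right alternative algebras (Theorem 4) and, provided the field is not algebraic over a finite field, for a finitely based variety (Theorem 5). Our criterion contains a quantifier over sequences of integers, and Theorem 6 shows that such a quantifier is unavoidable.

Earlier work [2, 4, 6] gives sufficient conditions for local finiteness, and the idea of using identities to rewrite products of multiplication operators on a coalgebra comes from there. Our arguments on radicals follow the pattern of [8--10]. Turning operator relations into identities of nonassociative algebras is a device of Polin and L'vov (see [11]). For the parallel question of when compact totally disconnected universal algebras are profinite, see [12] and the undecidability theorem in [13].

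Throughout, $k$ is an infinite field of any characteristic. Algebras need not be associative or unital, and $\M$ is a nonzero variety of $k$-algebras. Multihomogeneous components of identities of $\M$ are again identities. We write $A^n$ for the span of all products of $n$ elements of $A$, and call $A$ {\it metabelian} if $A^2A^2=0$. Put $[x,y]=xy-yx$, $(x,y,z)=(xy)z-x(yz)$, $L_xv=xv$, and $R_xv=vx$. The symbol $T_x$ stands for either $L_x$ or $R_x$. In a metabelian algebra, a monomial of degree $n+2$ is either zero or the result of applying $n$ multiplications by its variables to a monomial of degree 2.

A {\it coalgebra} is a space $C$ with a linear map $\Delta\!:C\to C\otimes C$, written $\Delta(c)=\sum c_{(1)}\otimes c_{(2)}$. Its dual algebra $C^*$ has the product $\langle fg,c\rangle=\sum\langle f,c_{(1)}\rangle\langle g,c_{(2)}\rangle$, and $C$ is an $\M$-{\it coalgebra} if $C^*\in\M$. For $f\in C^*$ put $cL_f=\sum\langle f,c_{(1)}\rangle c_{(2)}$ and $cR_f=\sum c_{(1)}\langle f,c_{(2)}\rangle$. Then
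\begin{equation}
\langle T_{f_1}\cdots T_{f_n}g,\,c\rangle=\langle g,\,cT_{f_1}\cdots T_{f_n}\rangle .
\end{equation}
The subcoalgebras of $C$ are exactly the subspaces invariant under all $T_f$. We call $C$ {\it locally finite-dimensional} if each finite subset lies in a finite-dimensional subcoalgebra. We shall compare three properties of $\M$:

\smallskip
(LF) every $\M$-coalgebra is locally finite-dimensional;

(LN) $\M$ admits a locally nilpotent radical, that is, each $A\in\M$ has a largest locally nilpotent ideal, and the quotient by it has no nonzero locally nilpotent ideals;

(MN) every finitely generated metabelian algebra in $\M$ is nilpotent.

\smallskip
As usual, (LN) is equivalent to the following condition: a finitely generated $A\in\M$ is nilpotent whenever it has a locally nilpotent ideal with nilpotent quotient. In particular, (LN) implies (MN).

\sect{1. THE ALGEBRA OF LEADING TERMS}

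Let $\T$ be the free associative unital algebra on the {\it letters} $L_i,R_i$ $(i\ge1)$. We call $i$ the {\it index} of these letters. Let $E$ be the space with basis $x_1,x_2,\ldots$. For $y=\sum y_ix_i\in E$ put $L_y=\sum y_iL_i$ and $R_y=\sum y_iR_i$.

Take one more variable $u$. Every $W\in\T$ gives a nonassociative polynomial $Wu$. A nonassociative monomial of degree 1 in $u$ has a unique form $T_{m_1}\cdots T_{m_l}u$, where the $m_j$ are monomials in the $x_i$. Call it {\it short} if some $m_j$ has degree greater than 1, so that $l$ is less than its degree in the $x_i$.

\st{Definition.} Let $I$ consist of those $W\in\T$ for which $Wu$ is identically equal in $\M$ to a linear combination of short monomials. The {\it algebra of leading terms} of $\M$ is $G=\T/I$.

\smallskip
Multiplying an identity by $x_i$, or replacing $u$ by $T_{x_i}u$, we see that $I$ is an ideal. It is homogeneous with respect to each index and stable under substitutions of indices.

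For a left $\T$-module $M$, make $E\oplus M$ a metabelian algebra by the rule
\begin{equation}
(y+v)(z+w)=L_yw+R_zv\qquad(y,z\in E,\ v,w\in M).
\end{equation}

\st{LEMMA 1.} If $M$ is a left $G$-module, then $E\oplus M\in\M$.

{\bf Proof.} Let $f$ be a multihomogeneous identity of $\M$. Its degree is at least 2. Take $y_j\in E$ and $v_j\in M$. The part of $f(y_1,\ldots,y_j+u,\ldots,y_m)$ that is linear in $u$ is an identity of $\M$. It is the sum of a polynomial $W_ju$ and a combination of short monomials, so $W_j\in I$. Since $E^2=M^2=0$ in $E\oplus M$, we obtain $f(y_1+v_1,\ldots,y_m+v_m)=\sum W_jv_j=0$.

\st{LEMMA 2.} The variety $\M$ has (MN) if and only if, for each $m$, all sufficiently long words with indices at most $m$ lie in $I$.

{\bf Proof.} If (MN) holds, the subalgebra of $E\oplus G$ generated by $x_1,\ldots,x_m$ and $1\in G$ is nilpotent. This gives the condition. Conversely, let $A\in\M$ be metabelian with generators $a_1,\ldots,a_m$. Short monomials vanish for $x_i=a_i$ and $u\in A^2$. Hence all sufficiently long products of the $T_{a_i}$ annihilate $A^2$, and $A$ is nilpotent.

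\smallskip
Call a right $\T$-module $Q$ {\it smooth} if each of its elements is annihilated by all letters of sufficiently large index. For such a module, define a coalgebra $C(Q)=\bigl(\bigoplus_{i\ge1}ke_i\bigr)\oplus Q$ by
$$\Delta(e_i)=0,\qquad \Delta(c)=\sum_i(e_i\otimes cL_i+cR_i\otimes e_i)\quad(c\in Q).$$
Let $\hat E$ be the space of all formal sums $\sum y_ix_i$, with $\langle x_i,e_j\rangle=\delta_{ij}$. By smoothness, $L_y$ and $R_y$ act on $Q$ for every $y\in\hat E$. The dual algebra of $C(Q)$ is $\hat E\oplus Q^*$ with the product (2), where $Q^*$ is the dual left module. In particular, it is metabelian.

\st{LEMMA 3.} Let $Q$ be smooth. If $QI=0$, then $C(Q)$ is an $\M$-coalgebra. If $Q$ has an infinite-dimensional cyclic submodule, then $C(Q)$ is not locally finite-dimensional.

{\bf Proof.} For a polynomial $f$ and $c\in C(Q)$, the number $\langle f(g_1,\ldots,g_m),c\rangle$ depends only on the restrictions of the $g_j$ to a certain finite-dimensional subspace. In computing it we may therefore assume that $g_j\in E\oplus Q^*$, and Lemma 1 gives the first assertion. The second holds because the operators $L_{x_i},R_{x_i}$ of the coalgebra act on $Q$ as $L_i,R_i$.

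\sect{2. A CRITERION FOR LOCAL FINITENESS}

Let $d=(d_1\le d_2\le\cdots)$ be a sequence of positive integers. A word in $\T$ is $d$-{\it admissible} if, for each $j$, its $j$th letter from the left has index at most $d_j$. The inadmissible words span a right ideal $J_d$. Put
$$G[d]=\T/(I+J_d).$$
This is a smooth cyclic right $G$-module. It is graded by length, and its components $G[d]_n$ are finite-dimensional. So $G[d]$ is finite-dimensional if and only if $G[d]_n=0$ for some $n$.

\st{THEOREM 1.} The following conditions on a variety $\M$ are equivalent:

(a) every $\M$-coalgebra is locally finite-dimensional;

(b) every $\M$-coalgebra with metabelian dual algebra is locally finite-dimensional;

(c) $G[d]$ is finite-dimensional for every $d$. In other words, for every $d$ there is an $n$ such that each monomial $Wu$, with $W$ a $d$-admissible word of length $n$, is identically equal in $\M$ to a linear combination of short monomials and of monomials $W'u$ with $W'$ not $d$-admissible.

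{\bf Proof.} Clearly (a) implies (b). Applying Lemma 3 to $Q=G[d]$, we see that (b) implies (c).

Assume (c). Let $C_0\ne0$ be a finite-dimensional subspace of an $\M$-coalgebra $C$, and put
$$C_n=C_{n-1}+\sum_{f\in C^*}(C_{n-1}L_f+C_{n-1}R_f).$$
If $\Delta(c)=\sum a_i\otimes b_i$, with both families linearly independent, then the $a_i$ and $b_i$ span the same space as all the $cT_f$. Hence $C_n$ is finite-dimensional and $\Delta(C_{n-1})\subseteq C_n\otimes C_n$. Consequently, the action of $T_f$ on $C_{n-1}$ depends only on the restriction of $f$ to $C_n$.

If $C_n=C_{n-1}$ for some $n$, this space is a finite-dimensional subcoalgebra containing $C_0$. Suppose that this never happens, and put $d_n=\dim C_n$. Choose $c_1,c_2,\ldots$ so that the first $d_n$ of them form a basis of $C_n$ for each $n\ge1$, and choose $f_i\in C^*$ with $\langle f_i,c_j\rangle=\delta_{ij}$. Let $L_i,R_i$ act on $C$ as $L_{f_i},R_{f_i}$. By induction, $C_n$ is the sum of the spaces $C_0W$ over all words $W$ of length at most $n$. A letter of index greater than $d_j$ annihilates $C_{j-1}$, and so $C_0J_d=0$.

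Let $W\in I$ be homogeneous of length $n$. Substitute $x_i=f_i$ and an arbitrary $u\in C^*$ in the corresponding homogeneous identity. By (1), $W$ acts on $C$ as a combination of products of fewer than $n$ operators $T_f$. Thus $C_0W\subseteq C_{n-1}$. By (c), there is an $n$ such that all words of length $n$ belong to $I+J_d$. For this $n$ we get $C_n=C_{n-1}$, a contradiction.

\st{COROLLARY 1.} Property (LF) implies (MN). If all metabelian algebras in $\M$ are nilpotent, then $\M$ has (LF).

{\bf Proof.} For $d=(m,m,\ldots)$, homogeneity of $I$ identifies $G[d]$ with the subalgebra of $G$ generated by the letters of index at most $m$. So the first assertion follows from Lemma 2. If $E\oplus G$ is nilpotent, all sufficiently long words lie in $I$, and (c) holds.

\smallskip
Thus (MN) is condition (c) restricted to bounded sequences. The next observation helps to deal with unbounded ones.

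\st{LEMMA 4.} Let $J\supseteq J_d$ be a right ideal of infinite codimension in $\T$. Then there is a right-infinite word none of whose prefixes lies in $J$.

{\bf Proof.} The words outside $J$ form an infinite set closed under taking prefixes. They are admissible, so there are finitely many of each length. K\"onig's lemma applies.

\sect{3. VARIETIES FOR WHICH THE CONJECTURE HOLDS}

Let $s\ge2$. Recall that $\M$ is an $s$-{\it variety} if $U^s$ is an ideal for every ideal $U$ of every algebra in $\M$ (cf.\ [9]). All varieties of alternative, Lie, or Novikov algebras are 2-varieties. All varieties of Jordan algebras in characteristic not 2 are 3-varieties.

We say that a class of algebras satisfies {\it sparse identities} if there are $m$ and scalars $\alpha_\sigma$ such that
\begin{equation}
f(y_1,\ldots,y_m,z_1,\ldots,z_l)=\sum_{1\ne\sigma\in S_m}\alpha_\sigma f(y_{\sigma(1)},\ldots,y_{\sigma(m)},z_1,\ldots,z_l)
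\end{equation}
holds in this class for all $l$ and all multilinear monomials $f$. The variety generated by an algebra of dimension less than $m$ satisfies (3) with $\alpha_\sigma=-{\rm sgn}\,\sigma$.

\st{LEMMA 5.} In an $s$-variety, (MN) implies (LF).

{\bf Proof.} Let $U$ be the ideal generated by $u,x_2,\ldots,x_s$ in the free $\M$-algebra on $u,x_1,\ldots,x_s$. Any monomial $T_{x_1}\cdots T_{x_s}u$ belongs to the ideal $U^s$. So it is a combination of multilinear products of $s$ monomials, each containing exactly one of $u,x_2,\ldots,x_s$. In such a product, $x_1$ is multiplied directly by one of these variables. Hence the product is either short or equal to $Wu$, where the last letter of $W$ has index 1. In the latter case the letter of index $s$ is not last.

Substituting indices, we see that modulo $I$ an index standing at a position $j\ge s$ of a word can be moved to an earlier position in every term. After several steps it stands at a position less than $s$. Therefore every word containing an index greater than $d_{s-1}$ vanishes in $G[d]$. By Lemma 2, $G[d]$ is finite-dimensional.

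\st{LEMMA 6.} If the metabelian algebras of $\M$ satisfy sparse identities, then (MN) implies (LF).

{\bf Proof.} Suppose $G[d]$ is infinite-dimensional. By Lemma 4, there is an infinite word, with indices $i_1,i_2,\ldots$, whose prefixes are nonzero in $G[d]$. By Lemma 2, these indices are unbounded. Choose positions $p_1<\cdots<p_m$ with $i_{p_{j+1}}>d_{p_j}$ for $j<m$. A nontrivial permutation of the indices at these positions puts some $i_{p_l}$ at a position $p_j$ with $j<l$, and so produces an inadmissible word. Applying (3) in $E\oplus G$, we find that the prefix of length $p_m$ vanishes in $G[d]$, a contradiction.

\st{LEMMA 7.} Let $\M$ have (MN), let $A\in\M$ be finitely generated, and let $M$ be an ideal of $A$ with $M^2=0$. If $A/M$ is nilpotent, then so is $A$.

{\bf Proof.} Let $A^r\subseteq M$, $r\ge2$, and let $b_1,\ldots,b_m$ be all monomials of degree less than $r$ in the generators. Choose $n$ so that all words of length $n$ with indices at most $m$ lie in $I$.

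We claim that a product of operators $T_b$, where the $b$ are monomials whose degrees add up to more than $(n-1)(r-1)$, annihilates $M$. If some $b$ has degree at least $r$, this follows from $M^2=0$. Otherwise the product has at least $n$ factors, all of the form $T_{b_i}$. By the choice of $n$, it is a combination of products with fewer factors and the same total degree. The claim follows by induction on the number of factors.

A monomial of degree at least $r$ has a submonomial of degree between $r$ and $2r-2$, and this submonomial lies in $M$. Hence all monomials of degree greater than $(n+1)(r-1)$ vanish.

\smallskip
Now let $\M$ be a 2-variety with (MN), and let $F$ be a free $\M$-algebra of finite rank. The spaces $F^{(0)}=F$, $F^{(j+1)}=(F^{(j)})^2$ are graded ideals. By Lemma 7, every $F/F^{(j)}$ is nilpotent, and hence finite-dimensional. So the positively graded algebra $F^{(j)}$ is finite-dimensional modulo its square, and is therefore finitely generated.

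Suppose that a homomorphic image $A$ of $F$ has a locally nilpotent ideal $U$ with $A/U$ nilpotent. The image of some $F^{(j)}$ lies in $U$. Being finitely generated, it is nilpotent. Then some $F^{(l)}$ has zero image, and $A$ is nilpotent. Thus $\M$ has (LN). Together with Corollary 1 and Lemmas 5 and 6, this proves the following theorem.

\st{THEOREM 2.} For a 2-variety, the properties (LF), (LN), and (MN) are equivalent. If $\M$ is an $s$-variety, or if its metabelian algebras satisfy sparse identities, then (LF) is equivalent to (MN) and follows from (LN).

\st{COROLLARY 2.} All coalgebras of a variety of Lie algebras are locally finite-dimensional if and only if the variety satisfies an Engel identity.

{\bf Proof.} Here $R_i=-L_i$ and $L_iL_j=L_jL_i$ in $G$. By Lemma 2, (MN) means that $L_1^n\in I$ for some $n$. This is the Engel identity, because short monomials in $u$ and $x_1$ vanish.

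\sect{4. COUNTEREXAMPLES TO BOTH IMPLICATIONS}

Let $\M_1$ be the variety defined by the identities
\begin{equation}
\begin{array}{ll}
t(z(xy))=0,&\qquad (z(xy))t=(z(xt))y,\\[1mm]
{[[xy,z],t]}=0,&\qquad t[xy,z]=y[xt,z].
\end{array}
\end{equation}
For an ideal $U$, the space $U^3$ is spanned by the elements $z(xy)$ and $[xy,z]$ with $x,y,z\in U$. By (4), it is an ideal.

Let $A\in\M_1$ be metabelian, and put $D_x=R_x-L_x$. The identities on the left give $L_tL_z=D_tD_z=0$ on $A^2$. The last identity, with $y\in A^2$, gives $L_tD_zL_x=0$ on $A^2$. Every word of length 4 in $L,D$ contains $LL$, $DD$, or $LDL$. Hence $A^6=0$, and $\M_1$ has (LF) by Corollary 1.

Let $B$ be the algebra with basis $a,b,c$ in which
$$aa=b,\qquad bc=a,$$
and all other products of basis elements are zero. Write $x=\alpha_xa+\beta_xb+\gamma_xc$. Then $xy=\alpha_x\alpha_yb+\beta_x\gamma_ya$, whence
$$z(xy)=\alpha_z\beta_x\gamma_y\,b,\qquad [xy,z]=\alpha_x\alpha_y\gamma_z\,a,$$
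$$ta=at=\alpha_tb,\qquad tb=0,\qquad bt=\gamma_ta.$$
These formulas show that $B$ satisfies (4). The ideal $B^2=ka+kb$ has zero cube, and $B/B^2$ has zero multiplication. But $B$ is not nilpotent, since $(aa)c=a$. We have proved

\st{THEOREM 3.} The 3-variety $\M_1$ does not admit a locally nilpotent radical, although all $\M_1$-coalgebras are locally finite-dimensional.

\smallskip
We pass to the opposite implication. Put
$$H_n=\bigoplus_{j=0}^{n-1}\Lambda^j(k^n),\qquad H=\bigoplus_{n\ge1}H_n.$$
For a sequence $\lambda=(\lambda_1,\lambda_2,\ldots)$ of scalars, define an operator $\theta(\lambda)$ on $H$ by
$$h\theta(\lambda)=h\wedge(\lambda_1,\ldots,\lambda_n)\qquad(h\in H_n).$$
Here $\Lambda^n(k^n)$ is identified, by means of the determinant, with $k=\Lambda^0(k^{n+1})\subseteq H_{n+1}$.

\st{Proposition 1.} If the sequences $\lambda$ are taken from a space of dimension at most $m$, then any product of more than $m(m+2)$ operators $\theta(\lambda)$ is zero.

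{\bf Proof.} Apply the product to an element of $\Lambda^j(k^n)$. The factors fall into consecutive groups acting on $H_n,H_{n+1},\ldots$. If the result is nonzero, each group has at most $m$ factors. A group acting on $H_l$ that is neither first nor last has exactly $l$ factors, so $l\le m$. Hence there are at most $m+2$ groups.

\smallskip
For $y,z\in\hat E$, put $\lambda(y,z)=(y_1z_{i+1}-z_1y_{i+1})_{i\ge1}$. Let $H'=\bigoplus_nH_n\otimes k^{n+1}$. For $h\in H_n$, abbreviate $h\otimes(y_1,\ldots,y_{n+1})$ to $h\otimes y$. The formulas
$$hR_y=-hL_y=h\otimes y,\qquad (h\otimes y)R_z=0,\qquad (h\otimes y)L_z=h\theta(\lambda(y,z))$$
involve only the first $n+1$ coordinates of $y$ and $z$. They therefore make $Q=H\oplus H'$ a smooth right $\T$-module. The word $R_1L_{i+1}$ acts on $H$ as $\theta$ of the $i$th unit sequence. Hence the submodule generated by $1\in H_1$ contains $1\in H_n$ for every $n$. By Lemma 3, $C(Q)$ is not locally finite-dimensional.

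On $Q$ we have
$$R_yR_y=0,\qquad R_yL_z=L_z(L_y+R_y).$$
The first relation is clear. Both sides of the second vanish on $H'$, and they agree on $H$ because $\lambda(y,z)=-\lambda(z,y)$. For elements $f=z+v$ and $g=y+w$ of $\hat E\oplus Q^*$, formula (2) now gives
$$(fg)g=R_yL_zw+R_yR_yv=L_z(L_y+R_y)w=f(gg).$$
Thus $C(Q)^*$ is right alternative.

Let $y,z$ range over a subspace of $\hat E$ of dimension at most $m$. The sequences $\lambda(y,z)$ lie in the image of this subspace under the shift of coordinates. A product of two operators $T_y$ acts on $H$ as zero or as $\pm\theta(\lambda)$ with $\lambda$ in that image, and each $T_y$ maps $H'$ into $H$. By Proposition 1, every product of $2m(m+2)+3$ such operators annihilates $Q$. So all $m$-generated subalgebras of $C(Q)^*$ are nilpotent, of index bounded in terms of $m$ alone. Consequently, the variety $\M_2$ generated by $C(Q)^*$ has nilpotent free algebras in every finite rank. This gives

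\st{THEOREM 4.} The variety $\M_2$ consists of locally nilpotent metabelian right alternative algebras. In particular, it admits a locally nilpotent radical. Nevertheless, there is an $\M_2$-coalgebra that is not locally finite-dimensional.

\smallskip
The conjecture cannot be saved by requiring the variety to contain, with each algebra $A$, its unital hull $A^\#=k1\oplus A$. Every variety generated by unital algebras has this property, and the two examples can be modified as follows.

\st{Proposition 2.} The variety generated by $B^\#$ has (LF) but not (LN). The variety $\M_2^\#$ generated by all $A^\#$ with $A\in\M_2$ has (LN) but not (LF).

{\bf Proof.} The negative assertions are inherited from $B$ and $\M_2$. Denote by $K(A)$ the ideal of an algebra $A$ generated by its commutators and associators.

We have $K(B^\#)\subseteq ka+kb$. Define operators on $ka+kb$ by $\varphi a=b$, $\varphi b=0$, $\psi b=a$, $\psi a=0$. For $y\in B^\#$, let $\varepsilon_y$ be the coefficient of 1. On $ka+kb$,
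$$L_y=\varepsilon_y+\alpha_y\varphi,\qquad D_y=\gamma_y\psi,\qquad L_{(v,w,y)}=\alpha_v\alpha_w\gamma_y\varphi .$$
Since $\varphi^2=\psi^2=0$ and $\psi\varphi\psi=\psi$, on this space we obtain
$$(L_xL_y-L_{xy})(L_zL_t-L_{zt})=0,$$
$$D_xL_{v_1}\cdots L_{v_i}D_yL_{w_1}\cdots L_{w_j}D_z=\sum_{\mu,\nu}D_x\Pi_{\mu\nu}L_{(v_\mu,w_\nu,y)}D_z\qquad(i,j\ge0),$$
where $\Pi_{\mu\nu}$ is $L_{v_1}\cdots L_{v_i}L_{w_1}\cdots L_{w_j}$ with $L_{v_\mu}$ and $L_{w_\nu}$ omitted. These relations therefore hold on $K(A)$ for every $A$ in the variety generated by $B^\#$. Let $A$ be metabelian. Then $K(A)\subseteq A^2$ is annihilated by every word in $L,D$ containing four consecutive $L$'s or at least three $D$'s, and so by every word of length 12. Words of length 2 map $A^2$ into $K(A)$, since $D_xv=[v,x]$ and $L_xL_yv=-(x,y,v)$ for $v\in A^2$. Thus $A$ is nilpotent, and Corollary 1 gives (LF).

Now let $F$ be the free $\M_2^\#$-algebra of rank $m$. Choose $n$ so that $A_0^n=0$ for all $m$-generated $A_0\in\M_2$. The homomorphisms from $F$ to the algebras $A_0^\#$ separate the elements of $F$. Every operator $T_xT_y-L_{xy}$ maps $A_0^\#$ into $A_0$ and $A_0^j$ into $A_0^{j+1}$. So a product of $n$ such operators vanishes on $F$. It follows that, in a metabelian image of $F$, products of $2n$ multiplications annihilate the square. Hence (MN) holds.

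Put $K_1=K(F)$, and let $K_{j+1}$ be the ideal generated by $K_j^2$. The same homomorphisms map $K_j$ into $A_0^j$, so $K_n=0$. Suppose that an image $A$ of $F$ has a locally nilpotent ideal with nilpotent quotient. Then $A/K(A)$ is a finitely generated associative commutative nil algebra, and is therefore nilpotent. Applying Lemma 7 along the images of the $K_j$, we conclude that $A$ is nilpotent. This proves (LN).

\sect{5. FINITELY BASED VARIETIES}

In this section we assume that $k$ contains a nonzero element $q$ that is not a root of unity. We encode counter machines by identities. Such simulations are a familiar tool (see [14]), and the use of recurrence to obtain highly undecidable problems is taken from Harel [15]. In our setting recurrence is enforced by admissibility: a word cannot alternate in infinitely many indices when one of them is bounded.

A {\it machine} $\Pm$ has finitely many states, one of which, $s_0$, is distinguished. It has $r$ counters and a finite nonempty set of instructions $\iota=(s,Z,\delta,s')$, where $s,s'$ are states, $Z\subseteq\{1,\ldots,r\}$, and $\delta\in\{-1,0,1\}^r$. A {\it configuration} is a pair $(s,\nu)$ with $\nu\in\mathbb N^r$, where $\mathbb N=\{0,1,\ldots\}$. The instruction $\iota$ takes $(s,\nu)$ to $(s',\nu+\delta)$, provided that $\nu_i=0$ for $i\in Z$ and $\nu+\delta\in\mathbb N^r$. Several instructions may apply to one configuration.

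We call $\Pm$ {\it recurrent} if it has an infinite run, starting from some configuration, that visits $s_0$ infinitely often. We always assume that the last counter is a {\it clock}: $\delta_r=1$ and $r\notin Z$ for all instructions. Adding a clock does not affect recurrence.

We first write runs as words. A {\it label} is a triple $(\iota,\pi,i)$, where $\iota=(s,Z,\delta,s')$ is an instruction, $\pi\in\mathbb Z/2$, and $i\in\{0,\ldots,r\}\setminus Z$. It is a {\it head} if $i=0$, and a {\it break} if in addition $s=s_0$. The labels that {\it may follow} it are the $(\iota,\pi,i')$ with $i'\ne0$ and the heads $(\iota',\pi+1,0)$ with $\iota'$ starting in the state $s'$. A {\it row} consists of a head $(\iota,\pi,0)$ and the labels between it and the next head. It represents the configuration $(s,\nu)$, where $\nu_j$ is the number of occurrences of $(\iota,\pi,j)$.

A {\it track} is a pair $\tau=(j,\pi)$ with $1\le j\le r$. The heads of parity $\pi$ are called $\tau$-{\it walls}. Define the {\it charge} $c_\tau$ by
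$$c_\tau(\iota,\pi,0)=\delta_j,\qquad c_\tau(\iota,\pi,j)=1,\qquad c_\tau(\iota,\pi+1,j)=-1,$$
where $\delta$ is taken from $\iota$, and let it be zero on all other labels. A $\tau$-{\it segment} extends from a $\tau$-wall up to, but not including, the next $\tau$-wall. If each label may follow the preceding one, a $\tau$-segment consists of two rows. When these represent $(s,\nu)$ and $(s',\nu')$, its total charge is $\nu_j+\delta_j-\nu'_j$. Thus such a sequence of rows describes a run exactly when all segments of all tracks have total charge zero.

A {\it cell} is a label together with one of the {\it marks} $0,\ma,\mb,1$ for each track. Call a pair of cells $yz$ {\it legal} if the label of $z$ may follow that of $y$ and the following holds for each $\tau$:

if $z$ is not a $\tau$-wall, the pair of $\tau$-marks is one of $00,\ 0\ma,\ 0\mb,\ \ma1,\ \mb1,\ 11$;

if $z$ is a $\tau$-wall, the $\tau$-mark of $y$ is not 0 and that of $z$ is not 1.

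\noindent A word in cells is legal if all its adjacent pairs are legal. In a legal word, a $\tau$-segment preceded by a cell carries the $\tau$-marks $0\cdots0\,\ma\,1\cdots1$ or $0\cdots0\,\mb\,1\cdots1$.

Let $S$ be the graded associative algebra generated by the cells, with the following quadratic relations. Every illegal pair is zero. Further, for each pair $yz$ and each track $\tau$, denote by $[\mu\mu']$ the pair obtained from $yz$ by changing its $\tau$-marks to $\mu,\mu'$. We impose, for every mark $\mu$,
\begin{equation}
\begin{array}{ll}
[0\ma]=q^{c_\tau(y)}[\ma1],\quad [0\mb]=[\mb1]&\mbox{if $z$ is not a $\tau$-wall},\\[1mm]
{[\ma\mu]}=[\mb\mu]&\mbox{if $y$ is a $\tau$-wall},\\[1mm]
{[\mb\mu]}=q^{c_\tau(y)}[\ma\mu]&\mbox{if $z$ is a $\tau$-wall}.
\end{array}
\end{equation}
Applying one of the relations (5) inside a word changes neither its labels nor whether it is legal. Indeed, legality does not distinguish $\ma$ from $\mb$, nor 0 from $\ma$ in the second place of a pair, nor $\ma$ from 1 in the first place.

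\st{LEMMA 8.} (a) Suppose that an infinite word in cells has infinitely many heads and that all its prefixes are nonzero in $S$. Then, from some point on, its rows describe a run of $\Pm$, and their lengths are unbounded.

(b) Suppose that an infinite sequence of labels describes a run. Then for each $n$ there is a nonzero linear functional $\chi$ on $S_n$ that vanishes on every word whose labels are not the first $n$ terms of this sequence.

{\bf Proof.} (a) The word is legal. Take a $\tau$-segment preceded by a cell, and a prefix containing this segment and the next $\tau$-wall. Let $c_1,\ldots,c_l$ be the charges in the segment. Let $w_i$ be the prefix with the $\tau$-marks of the segment changed to $0^{i-1}\ma1^{l-i}$, and define $w_i'$ likewise with $\mb$. The prefix itself is one of these words. By (5),
$$w_{i+1}=q^{c_i}w_i,\qquad w'_{i+1}=w'_i,\qquad w_1=w'_1,\qquad w'_l=q^{c_l}w_l.$$
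Hence $w_1\ne0$ and $w_1=q^{c_1+\cdots+c_l}w_1$. So the total charge is zero, and the rows describe a run. Their lengths are unbounded because of the clock.

(b) Let $h_\tau(p)$ be the sum of the $\tau$-charges at positions less than $p$, minus the same sum for the position of the first $\tau$-wall. Then $h_\tau$ vanishes at every $\tau$-wall. For a legal word with the prescribed labels, let $\chi$ be the product of the numbers $q^{h_\tau(p)}$ over all $(\tau,p)$ such that the $\tau$-mark at position $p$ is $\ma$. On other words put $\chi=0$. This function respects all relations of $S$. It is nonzero, because we get a legal word by putting the $\tau$-mark $\mb$ just before each $\tau$-wall of the sequence and 0 elsewhere.

\smallskip
We now turn $S$ into a variety. Enumerate the cells as $\sigma_1,\ldots,\sigma_g$, and encode them by words of length $\ell=g+4$ in two symbols:
$$\kappa(\sigma_j)=LLR^jLR^{g+1-j}.$$
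Extend $\kappa$ multiplicatively and linearly. In a product of code words, $LL$ occurs exactly at the beginnings of the code words. For a word $\omega$ of length $n$ in $L,R$, let $\omega(y_1,\ldots,y_n)$ be the operator obtained by giving its $p$th symbol the subscript $y_p$. We call $\omega$ the {\it type} of this operator, and extend the notation linearly in $\omega$.

\st{Definition.} The variety $\M_\Pm$ is given by the identity $(xy)(zt)=0$ and the finitely many identities $\Omega\,(zt)=0$, where $\Omega$ is one of the following operators:

(I) $\omega(y_1,\ldots,y_{2\ell})$, where $\omega$ has length $2\ell$ and is not a subword of a product of code words;

(II) $\kappa(\rho)(y_1,\ldots,y_{2\ell})$, where $\rho=0$ is a defining relation of $S$;

(III) $\kappa(\sigma\sigma')(y_1,\ldots,y_\ell,y_1,y_{\ell+2},\ldots,y_{2\ell})$, where $\sigma,\sigma'$ are cells and $\sigma'$ is not a break.

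\smallskip
Let $I$ and $G$ refer to $\M_\Pm$. Let $\bar I$ be the ideal of $\T$ generated by all the $\Omega$ with $y_p\in E$, and put $\bar G[d]=\T/(\bar I+J_d)$. The defining identities give $\bar IT\subseteq I$ for every letter $T$. On the other hand, $E\oplus\T/\bar I$ belongs to $\M_\Pm$, and substituting $u=1$ in this algebra shows that $I\subseteq\bar I$. Hence $G[d]$ is finite-dimensional if and only if $\bar G[d]$ is.

\st{LEMMA 9.} If $\bar G[d]$ is infinite-dimensional, then $\Pm$ is recurrent and $d$ is unbounded.

{\bf Proof.} By Lemma 4, there is an infinite word $W$ whose prefixes are nonzero in $\bar G[d]$. By (I), each subword of length $2\ell$ of its type occurs in a product of code words. The first such subword contains a whole code word. Any such subword that begins with a code word is a product of two code words. Thus, apart from a finite initial part, the type of $W$ is $\kappa(w)$ for an infinite word $w$ in cells. By (II), all prefixes of $w$ are nonzero in $S$.

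Let $p_j$ be the position of $W$ at which the code of the $j$th cell begins. Suppose that the cells numbered $j+1,\ldots,j+m$ are not breaks. By (III) and its linearization, a sufficiently long prefix of $W$ is, modulo $\bar I$, an alternating function of the indices at the positions $p_j,\ldots,p_{j+m}$. So these indices are distinct, and each can be moved to the position $p_j$ at the cost of a sign. As the prefix is nonzero in $\bar G[d]$, each of them is at most $d_{p_j}$. Therefore
\begin{equation}
m+1\le d_{p_j}.
\end{equation}
It follows that $w$ has infinitely many breaks. By Lemma 8(a), $\Pm$ is recurrent and $w$ has arbitrarily long rows. Only the head of a row can be a break, so (6) shows that $d$ is unbounded.

\st{LEMMA 10.} If $\Pm$ is recurrent, then $\bar G[d]$ is infinite-dimensional for some $d$.

{\bf Proof.} Take a run that starts in $s_0$ and visits it infinitely often, and write it as a sequence of labels. Cutting before each break divides this sequence into blocks of finite lengths $b_1,b_2,\ldots$. Put
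$$d_p=\max(b_1,\ldots,b_h)\quad\mbox{for}\quad \ell(b_1+\cdots+b_{h-1})<p\le\ell(b_1+\cdots+b_h).$$
Fix $h$, put $n=b_1+\cdots+b_h$, and take $\chi$ from Lemma 8(b).

Given $y_1,\ldots,y_{n\ell}\in E$, call $y_{(j-1)\ell+1}$ the leading argument of the $j$th label. For a block of length $b$, form the determinant of the first $b$ coordinates of its $b$ leading arguments. Let $\Theta(y_1,\ldots,y_{n\ell})$ be the product of these $h$ determinants and of the first coordinates of all remaining arguments. This is a nonzero multilinear form. Define a nonzero functional $\Phi$ on $\T_{n\ell}$ by
$$\Phi\bigl(\kappa(v)(y_1,\ldots,y_{n\ell})\bigr)=\chi(v)\,\Theta(y_1,\ldots,y_{n\ell})$$
for words $v$ of length $n$ in cells, and let $\Phi$ vanish on all other types. By the choice of $d$, it vanishes on inadmissible words.

We check that $\Phi(W_1\Omega W_2)=0$ for all words $W_1,W_2$ of suitable lengths. For (I) this is immediate. For (II) and (III), the positions of $LL$ show that we need only consider the case where $W_1,W_2$ have types $\kappa(v_1),\kappa(v_2)$. In case (II), the value has the factor $\chi(v_1\rho v_2)=0$. In case (III), either $\chi(v_1\sigma\sigma'v_2)=0$, or $\sigma$ and $\sigma'$ lie in one block, whose determinant then has two equal rows. Thus $\bar G[d]_{n\ell}\ne0$ for every $h$.

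\st{THEOREM 5.} Suppose that $k$ is not algebraic over a finite field. For every machine $\Pm$, the finitely based variety $\M_\Pm$ consists of locally nilpotent algebras. It has (LF) if and only if $\Pm$ is not recurrent. In particular, there is a finitely based variety that admits a locally nilpotent radical and has a coalgebra that is not locally finite-dimensional.

{\bf Proof.} By Lemma 9, $G[d]$ is finite-dimensional for bounded $d$, so $\M_\Pm$ has (MN). Its algebras are metabelian, and hence locally nilpotent. The second assertion follows from Theorem 1 and Lemmas 9 and 10. For the last one, take the machine with one state, one counter, and the single instruction $(s_0,\emptyset,1,s_0)$.

\smallskip
Recall that a set $X\subseteq\mathbb N$ is $\Pi^1_1$ if membership $e\in X$ is expressed by a condition ``for every sequence $d$ of natural numbers there is an $n$ such that $\mathcal R(e,d_1,\ldots,d_n)$,'' with $\mathcal R$ decidable. Equivalently, there is a uniformly decidable family of trees $Y_e$ of finite sequences of natural numbers such that $e\in X$ exactly when $Y_e$ has no infinite branch. A $\Pi^1_1$ set is {\it complete} if every $\Pi^1_1$ set is many-one reducible to it. A complete set is not arithmetical (see [16, Ch.~16]).

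\st{THEOREM 6.} Let ${\rm char}\,k=0$. The set of finite systems of identities with rational coefficients that define a variety with (LF) is $\Pi^1_1$-complete. In particular, (LF) is undecidable and is not equivalent to any arithmetical condition on the defining identities.

{\bf Proof.} Systems defining the zero variety are recognized by their linear terms and may be set aside. For the others, the equality $G[d]_n=0$ depends only on the identities and on $d_1,\ldots,d_n$. It is decided by linear algebra over $\mathbb Q$ in degree $n+1$ of the free algebra on $u,x_1,\ldots,x_{d_n}$. By Theorem 1, our set is $\Pi^1_1$.

Let $Y_e$ be a uniformly decidable family of trees, and fix an effective bijection between $\mathbb N$ and the set of finite sequences. Counter machines compute all recursive functions [17]. So from $e$ we can construct a machine $\Pm_e$ that acts as follows on leaving $s_0$. It empties all counters except the first and the clock. By a loop with a nondeterministic exit it chooses a number, and it appends this number to the sequence coded in the first counter. It then returns to $s_0$ if the new sequence belongs to $Y_e$, and halts otherwise. It does not visit $s_0$ in between.

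A run visiting $s_0$ infinitely often, whatever its initial configuration, produces an infinite branch of $Y_e$. Conversely, every infinite branch gives such a run. By Theorem 5, with $q=2$, the variety $\M_{\Pm_e}$ has (LF) exactly when $Y_e$ has no infinite branch. Its defining identities are computable from $e$, which completes the proof.

\sect{REFERENCES}

\begin{enumerate}
\item M. E. Sweedler, {\it Hopf Algebras}, Benjamin, New York (1969).

\item J. Anquela, T. Cort\'es, and F. Montaner, ``Nonassociative coalgebras,'' {\it Comm. Alg.}, {\bf 22}, No. 12, 4693--4716 (1994).

\item V. N. Zhelyabin, ``The Kantor--Koecher--Tits construction for Jordan coalgebras,'' arXiv:1006.4251.

\item G. Santos Filho, L. Murakami, and I. Shestakov, ``Locally finite coalgebras and the locally nilpotent radical I,'' {\it Linear Algebra Appl.}, {\bf 621}, 235--253 (2021).

\item W. Michaelis, ``Lie coalgebras,'' {\it Adv. Math.}, {\bf 38}, 1--54 (1980).

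\item G. R. dos Santos Filho, {\it Co\'algebras n\~ao associativas e o radical localmente nilpotente}, Doctoral Thesis, Universidade de S\~ao Paulo (2020).

\item D. Kozybaev, U. Umirbaev, and V. Zhelyabin, ``Some examples of nonassociative coalgebras and supercoalgebras,'' arXiv:2111.13765.

\item K. A. Zhevlakov and I. P. Shestakov, ``Local finiteness in the sense of Shirshov,'' {\it Algebra Logika}, {\bf 12}, No. 1, 41--73 (1973).

\item P. J. Zwier, ``Prime ideals in a large class of nonassociative rings,'' {\it Trans. Am. Math. Soc.}, {\bf 158}, 257--271 (1971).

\item T. Anderson, ``On the Levitzki radical,'' {\it Canad. Math. Bull.}, {\bf 17} (1974).

\item V. Drensky, ``Finite basis problem for varieties of algebraic systems,'' arXiv:2602.18805.

\item F. M. Schneider and J. Zumbr\"agel, ``Profinite algebras and affine boundedness,'' arXiv:1506.00212.

\item A. M. Nurakunov and M. M. Stronkowski, ``Profiniteness in finitely generated varieties is undecidable,'' arXiv:1712.09056.

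\item O. G. Kharlampovich and M. V. Sapir, ``Algorithmic problems in varieties,'' {\it Int. J. Algebra Comput.}, {\bf 5}, 379--602 (1995).

\item D. Harel, ``Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness,'' {\it J. ACM}, {\bf 33}, No. 1, 224--248 (1986).

\item H. Rogers, {\it Theory of Recursive Functions and Effective Computability}, McGraw-Hill, New York (1967).

\item M. L. Minsky, {\it Computation: Finite and Infinite Machines}, Prentice-Hall, Englewood Cliffs (1967).
\end{enumerate}

\end{document}
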